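\documentclass[a4paper, reprint, onecolumn, showkeys, nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scr=boondox]{mathalfa}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}
\title{Exact high-connectivity phase diagram of the majority-vote model with limited visibility on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Social media platforms show each user only part of what their contacts post. The effect of this filtering on consensus has been studied by simulating the majority-vote model with noise $q$ and visibility $V$ on Barab\'asi-Albert networks with growth parameter $z$. We determine the stationary order parameter of this model, on the quenched network, when first the volume $N$ and then $z$ tend to infinity. We prove that it concentrates on an explicit function of $q$ and the product $Vz$. The error is $o(1-2q)$, uniformly over all visibilities and all noise values bounded away from zero. The limiting phase boundary is given by an integral of Bessel functions. It is linear in $Vz$ under strong filtering and becomes $q_c\simeq 1/2-\sqrt{\pi/(32Vz)}$ at fixed $V$. The proof assumes neither annealed links nor independent neighbors. It relies on a mixing estimate for preferential attachment, which also settles the conjecture that the modularity of these networks has order $z^{-1/2}$.
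\end{abstract}

\keywords{Sociophysics, Phase transition, Majority-vote model, Scale-free networks, Exact results}
\maketitle

A social media user may have hundreds of contacts and yet see only a few of them on a given day. Adding contacts widens the sample of opinions that reaches the user, and filtering narrows it. Whether a society can hold a consensus depends on how these two effects combine.

The majority-vote model \cite{oliveira} offers a simple setting for this question. Each individual follows the local majority with probability $1-q$ and opposes it with probability $q$. Vilela \emph{et al.} \cite{vilela} introduced filtering by making each neighbor visible with probability $V$. Porci\'uncula \emph{et al.} \cite{source} simulated this dynamics on Barab\'asi-Albert networks \cite{ba}. They found that the critical noise increases with both $V$ and the growth parameter $z$, and they estimated finite-size exponents. Their phase diagram is numerical.

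Analytical predictions are available for $V=1$. Heterogeneous mean-field theory gives $1-2q_c\simeq\sqrt{\pi/2}\,\langle k\rangle/\langle k^{3/2}\rangle$ \cite{chen}. It also gives an equation of state, with exponent $\beta=1$ for degree exponent three, and finite-size scaling forms \cite{krawiecki,alencar}. Quenched mean-field theory expresses the threshold through a matrix eigenvalue \cite{huang}. The first approach treats the links as annealed, and the second treats neighbors as independent. Neither controls its error.

Rigorous results concern other regimes. The noisy dynamics has several stationary states on regular trees when the noise is small \cite{ding}. Noiseless majority dynamics on good expanders of degree $d$ amplifies an initial bias well above $d^{-1/2}$ \cite{mnt}. Mean-field equations hold over bounded times on quasi-random graphs when the rates are linear in the neighbors' states \cite{keliger}. These results do not reach the transition considered here. The majority rule is discontinuous, the local bias near the transition is no larger than its fluctuations, and the stationary state involves arbitrarily long times.

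In this work we obtain the stationary order parameter of the model of Ref.~\cite{source} at high connectivity, for every visibility, with a complete proof. The solution depends on $V$ and $z$ only through $Vz$. For $V=1$ it shows that the heterogeneous mean-field prediction is asymptotically exact on the quenched network. We know of no earlier proof even in that case.

\section{Social Networks}
\label{sec:net}

We grow the network from a complete graph on $z+1$ nodes, with $z\ge2$. When $t$ nodes are present, their degrees add up to $D_t=2zt-z(z+1)\ge zt$. Node $t+1$ draws $z$ distinct targets in succession, each with probability proportional to degree among the nodes not yet drawn. In the final network we write $D=D_N$, give node $i$ the weight $\mu_i=k_i/D$, and put $\mu(Q)=\sum_{i\in Q}\mu_i$. The same weight at time $t$ is $\mu_t(Q)$.

The phrase ``with high probability'' and the symbol $o_N(1)$ refer to $N\to\infty$ with all other parameters fixed. The letters $C$ and $c$ denote positive constants, absolute unless stated otherwise. We use two concentration inequalities. A martingale $M$ that starts at zero, with jumps at most $b$ and predictable variance $\langle M\rangle$, satisfies \cite{freedman}
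\begin{equation}
\PP\left(|M|\ge\lambda,\ \langle M\rangle\le v\right)\le 2e^{-\lambda^2/(2v+2b\lambda)}.
\label{freedman}
\end{equation}
For a product measure $\nu$ on $\{\pm1\}^N$, a set $A$ and the Hamming distance $d_H$, one has \cite{mcdiarmid}
\begin{equation}
\nu(A)\,\nu\{\sigma:d_H(\sigma,A)\ge\alpha N\}\le e^{-\alpha^2N/2}.
\label{blowup}
\end{equation}

We first record the degree statistics. Targets already drawn in the current step have total degree at most $(z-1)t$. Node $i$ therefore gains a link with probability at most $zk_i/[(z+1)(t-z)]$. So $\Sigma_t=\E\sum_ik_i(t)^2$ obeys
\begin{equation}
\Sigma_{t+1}\le\left[1+\frac{2z}{(z+1)(t-z)}\right]\Sigma_t+z+z^2,
\end{equation}
which gives $\Sigma_t=O(t^{2z/(z+1)})=o(t^2)$ at fixed $z$. The law of each draw is within $\epsilon_t=k_{\max}(t)/t$ of $\mu_t$ in total variation, and $\E\epsilon_t\le\sqrt{\Sigma_t}/t\to0$.

The number $n_k$ of nodes of degree $k$ thus has bounded increments with conditional mean $z[(k-1)n_{k-1}-kn_k]/D_t+\mathbf 1_{k=z}+O(z\epsilon_t)$. This is the usual recursion \cite{brst} with a vanishing perturbation. By induction on $k\ge z$, the fraction and the total weight of these nodes converge in probability to
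\begin{equation}
p_k=\frac{2z(z+1)}{k(k+1)(k+2)},\qquad W_k=\frac{z+1}{(k+1)(k+2)},
\label{degrees}
\end{equation}
respectively. Both sequences sum to one, so the convergence holds in $\ell^1$. Note that $p_k\le2W_k$. For fixed $K\ge z$, it follows that with high probability
\begin{equation}
\sum_{k_i>K}\mu_i\le\frac{2z}{K},\qquad \sum_{k_i\le K}\mu_i^2\le\frac{C\ln(2K/z)}{N}.
\label{tails}
\end{equation}

The main structural fact is that every group of nodes is seen by the others almost in proportion to its weight, with a smaller error for light groups.

\begin{lemma}
\label{lem:mix}
Fix $\rho\in(0,1]$. With high probability, every set $Q$ with $\mu(Q)\le\rho$ satisfies
\begin{equation}
\frac1D\sum_i\Big|\#\{j\in Q:j\sim i\}-k_i\mu(Q)\Big|\le C\left(\frac1z+\frac{\rho^{1/4}}{\sqrt z}\right).
\label{mix}
\end{equation}
\end{lemma}

\begin{proof}
Fix $R,Q\subseteq\{1,\dots,N\}$. Let $B_t(R,Q)$ be the number of adjacent pairs $(i,j)\in R\times Q$ at time $t$, minus $D_t\mu_t(R)\mu_t(Q)$. This is a bilinear form in the indicators of $R$ and $Q$, and it is unchanged when a constant is added to either one. Evaluating $B_t$ and $B_{t+1}$ on $\hat R=\mathbf 1_R-\mu_t(R)$ and $\hat Q=\mathbf 1_Q-\mu_t(Q)$ gives
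\begin{equation}
B_{t+1}-B_t=\sum_J\big(\hat R_{t+1}\hat Q_J+\hat Q_{t+1}\hat R_J\big)
-\frac{\sum_J(\hat R_{t+1}+\hat R_J)\,\sum_J(\hat Q_{t+1}+\hat Q_J)}{D_{t+1}},
\label{increment}
\end{equation}
where $J$ runs over the $z$ targets. The last term has modulus at most $4z/t$ and contributes $o(N)$ in total.

Each term of the first sum has modulus at most $2$. Its conditional mean is $O(\epsilon_t)$, because $\hat R$ and $\hat Q$ are centered under $\mu_t$. Its conditional second moment is at most $4\mu_t(Q)+2\cdot\mathbf 1_Q(t+1)+2\epsilon_t$. If $\mu(Q)\le\rho$, then $|Q|\le2\rho N$ and $\mu_t(Q)\le\min(1,2\rho N/t)\le\sqrt{2\rho N/t}$.

With high probability $\sum_t\epsilon_t=o(N)$, and this event does not depend on $R$ or $Q$. On it, the means add up to $o(N)$ and the variances to at most $16z\sqrt\rho\,N$. By Eq.~\eqref{freedman}, for large $C$ the bound $|B_N|\le CN(1+\sqrt z\,\rho^{1/4})$ then fails with probability at most $2e^{-2N}$. A union bound covers all $4^N$ pairs. Finally, the left side of Eq.~\eqref{mix} equals $2\max_RB_N(R,Q)/D$.
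\end{proof}

Rybarczyk and Sulkowska \cite{rs} also combined martingales with a union bound over subsets. They estimated volumes and link counts separately and obtained modularity $O(\sqrt{\ln z/z})$. Treating the two together in Eq.~\eqref{increment} removes the logarithm. Indeed, a partition has modularity $\sum_QB_N(Q,Q)/D=4\,\E B_N(R,R)/D$, where $R$ is a uniformly random union of its parts $Q$. By the case $\rho=1$, this is $O(z^{-1/2})$. The proof also applies to the multigraph model of Ref.~\cite{rs}. There Eq.~\eqref{increment} is used one link at a time, and the $t$th target has a law within $O(1/t)$ of the degree-proportional one. Together with the lower bound of Ref.~\cite{ppr}, this proves the order $z^{-1/2}$ conjectured there.

For an opinion configuration $\sigma\in\{\pm1\}^N$, define the local and global means
\begin{equation}
h_i(\sigma)=\frac1{k_i}\sum_{j\sim i}\sigma_j,\qquad X(\sigma)=\sum_i\mu_i\sigma_i .
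\end{equation}
Fix $\alpha\in(0,1]$. Equation~\eqref{tails} with $K=z/\sqrt\alpha$ shows that any $\alpha N$ nodes have weight at most $3\sqrt\alpha$. We apply Lemma~\ref{lem:mix} to the sets where $\sigma>\sigma'$ and where $\sigma<\sigma'$. With high probability, all pairs with $d_H(\sigma,\sigma')\le\alpha N$ then satisfy
\begin{equation}
\sum_i\mu_i\big|h_i(\sigma)-h_i(\sigma')-X(\sigma)+X(\sigma')\big|\le C\left(\frac1z+\frac{\alpha^{1/8}}{\sqrt z}\right).
\label{hamming}
\end{equation}
From now on we condition on a network with these properties, for the finitely many values of $K$ and $\alpha$ that we use. The other networks contribute $o_N(1)$ to bounded averages.

\section{Model Description}

Each individual attempts an update at rate one and sees each neighbor independently with probability $V$. If nobody is visible, nothing happens. Otherwise the individual adopts the visible majority with probability $1-q$ and its opposite with probability $q$, and a tie is broken by a fair coin. This is the dynamics of Refs.~\cite{vilela,source} in continuous time, which has the same stationary state as random sequential updating. For $0<q<1/2$ that state is unique. We set
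\begin{equation}
\theta=1-2q,\qquad \kappa=Vz,\qquad r_k=1-(1-V)^k .
\end{equation}

A node $i$ of degree $k$ makes effective updates at rate $r_k$. At each one it takes the value $\pm1$ with probability $[1\pm\theta b_i(\sigma)]/2$. Here $b_i(\sigma)$ is the mean sign of the visible sum, given that someone is visible. It is a nondecreasing function of $h_i(\sigma)$.

Let $M_n(x)$ be the mean sign of a sum of $n$ independent opinions of mean $x$. Differentiating the binomial sum gives
\begin{equation}
M_n'(x)=c_n(1-x^2)^{\lfloor(n-1)/2\rfloor},
\label{Mn}
\end{equation}
where $c_n$ is the mean modulus of a sum of $n$ fair signs. The sequence $c_n$ is nondecreasing, with $c_n\le\sqrt n$ and $c_n\sim\sqrt{2n/\pi}$. We define the response functions
\begin{equation}
\varphi_k(x)=\E[M_n(x)\mid n\ge1],\quad n\sim\mathrm{Bin}(k,V);\qquad
\psi_\ell(x)=\E[M_n(x)\mid n\ge1],\quad n\sim\mathrm{Poisson}(\ell),
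\end{equation}
and extend them by $\operatorname{sgn}x$ for $|x|>1$. They are odd, nondecreasing, and concave for $x\ge0$. Since $\E[n\mid n\ge1]\le1+Vk$ in the binomial case, the Lipschitz constants satisfy
\begin{equation}
\varphi_k'(0)\le\sqrt{1+Vk},\qquad \sum_kW_k\varphi_k'(0)\le C\sqrt{1+\kappa}.
\label{lip}
\end{equation}
We abbreviate $f_k(s)=\varphi_k(\theta s)$.

\section{Visibility effects on the collective response}

As in Ref.~\cite{source}, the order parameter is $\mathscr o=|N^{-1}\sum_i\sigma_i|$, the opinionization is $\mathscr O_N=\langle\mathscr o\rangle$, and the Binder cumulant is $U_N=1-\langle\mathscr o^4\rangle/(3\langle\mathscr o^2\rangle^2)$. The brackets average over the stationary state and the network.

We run the stationary process for all real times. For a node $i$ of degree $k$, define the time-averaged response
\begin{equation}
u_i(t)=\int_{-\infty}^tr_ke^{-r_k(t-t')}\,b_i(\sigma(t'))\,dt'.
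\label{u}
\end{equation}
Let $\bar b_k$ and $\bar u_k$ be the averages of $b_i$ and $u_i$ over the nodes of degree $k$, or zero if there are none. Our main variable is $S(t)=\sum_kW_k\bar u_k(t)$, a continuous function with values in $[-1,1]$.

The drift of $\sigma_i$ is $r_k(\theta b_i-\sigma_i)$. Hence $\sigma_i(t)-\theta u_i(t)$ is the integral of $e^{-r_k(t-t')}$ against a martingale whose variance grows at rate at most $4r_k$. Different nodes never jump together. For any weights $\lambda_i\ge0$, the sum $\sum_i\lambda_i[\sigma_i(t)-\theta u_i(t)]$ is therefore the final value of a martingale with
\begin{equation}
\text{jumps}\le2\max_i\lambda_i,\qquad \text{predictable variance}\le2\sum_i\lambda_i^2 .
\label{noise}
\end{equation}
Taking $\lambda_i=1/N$, we obtain, in probability and in all moments,
\begin{equation}
\mathscr o=\theta\Big|\sum_kp_k\bar u_k\Big|+o_N(1).
\label{ofromu}
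\end{equation}

We also need a \emph{boosted} process. It agrees with the stationary one until time $0$. During a short interval $(0,\tau]$, every $b_i$ is replaced by $\varsigma$, both in the dynamics and in Eq.~\eqref{u}. Here $\varsigma=1$ if $S(0)\ge0$ and $\varsigma=-1$ otherwise. The usual rule then resumes. Equation~\eqref{noise} remains valid.

Put $\delta=z^{-1/64}$ and $[x]_+=\max(x,0)$. For $\delta\le\eta\le1$, we call a time \emph{$\eta$-regular} if at that time
\begin{equation}
\sum_kW_k\Big(\big[f_k(S-3\eta)-\bar b_k\big]_++\big[\bar b_k-f_k(S+3\eta)\big]_+\Big)\le C_0\delta,
\label{regular}
\end{equation}
where $C_0$ is a large absolute constant. At such times the degree classes respond almost as if opinions were independent with mean $\theta S$. Mean-field theory assumes this property, and the next lemma proves it.

\begin{lemma}
\label{lem:reg}
Let $z$ be large, and let $N$ be large given the other parameters. Then
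\begin{equation}
\PP(t\text{ is not }\eta\text{-regular})\le\exp\left[-\frac{c\,\eta^2\theta^2N}{\ln(2/\eta\theta)}\right]
\end{equation}
for every $t$ in the stationary process and every $t>\tau$ in the boosted process.
\end{lemma}

\begin{proof}
We first compare $X$ with $\theta S$. Take $K=16z/(\eta\theta)$. By Eq.~\eqref{tails}, nodes of degree above $K$ contribute at most $\eta\theta/4$ to $\sum_i\mu_i(\sigma_i-\theta u_i)$. For the other nodes, Eq.~\eqref{noise} gives jumps at most $32/(\eta\theta N)$ and variance at most $C\ln(2/\eta\theta)/N$. Replacing the class weights by $W_k$ costs $o_N(1)$. By Eq.~\eqref{freedman},
\begin{equation}
|X-\theta S|\le\eta\theta
\label{XS}
\end{equation}
outside an event with probability of the stated form. In particular, $|X|\le2\theta$ there.

Next we show that $\sigma(t)$ is close to a typical sample of independent opinions. Put $\omega=\max(\theta,z^{-1/2})$, $\Delta=\delta\omega$ and $\alpha=\min(1,4\sqrt\omega)$. For $|x|\le1$, let $\nu_x$ be the product measure of mean $x$. Call $\sigma'$ \emph{$x$-typical} if
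\begin{equation}
|X(\sigma')-x|\le\Delta/2,\qquad\sum_kW_k|\bar b_k(\sigma')-\varphi_k(x)|\le\delta .
\end{equation}
Under $\nu_x$, the response $b_i$ has mean $\varphi_{k_i}(x)$. Two responses are independent unless the nodes share a neighbor, which happens for at most $\sum_ik_i^2=o(N^2)$ pairs. Also $\sum_i\mu_i^2=o_N(1)$. By Chebyshev's inequality, the $x$-typical configurations have $\nu_x$-measure at least $1/2$.

Now condition on the times of the effective updates. Given all earlier outcomes, the last update of a node before $t$ produces any prescribed value with probability at most $(1+\theta)/2$. Thus, in both processes,
\begin{equation}
\PP(\sigma(t)=\sigma)\le\left(\frac{1+\theta}2\right)^N\quad\text{for every }\sigma .
\end{equation}
If $\alpha<1$, then $\omega<1/16$, and for $|x|\le3\omega$ this bound is at most $e^{7\omega N}\nu_x(\sigma)$. Since $\alpha^2/2=8\omega$, Eq.~\eqref{blowup} shows that $\sigma(t)$ lies within distance $\alpha N$ of an $x$-typical configuration, except with probability $2e^{-\omega N}$. If $\alpha=1$, this holds trivially. By a union bound, we may assume it for all of the $O(1/\delta)$ points $x\in\Delta\mathbb Z$ with $|x|\le\min(1,3\omega)$.

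Finally we use monotonicity. Write $\sigma=\sigma(t)$ and choose $x\in\Delta\mathbb Z$ with $X(\sigma)-2\Delta<x\le X(\sigma)-\Delta$, so that $|x|\le3\omega$. Suppose $x\ge-1$, and let $\sigma'$ be a nearby $x$-typical configuration. Then $X(\sigma)-X(\sigma')\ge\Delta/2$. By Eq.~\eqref{hamming}, the nodes with $h_i(\sigma)<h_i(\sigma')$ have total weight at most
\begin{equation}
\frac C{\delta\omega}\left(\frac1z+\frac{\omega^{1/16}}{\sqrt z}\right)\le\frac{Cz^{-1/32}}{\delta}=C\delta .
\end{equation}
All other nodes have $b_i(\sigma)\ge b_i(\sigma')$. Therefore $\sum_kW_k[\varphi_k(x)-\bar b_k(\sigma)]_+\le C\delta$, and this is trivially true if $x<-1$.

By Eq.~\eqref{XS}, $x\ge\theta(S-3\eta)-2\delta z^{-1/2}$. By Eq.~\eqref{lip}, dropping the last term costs another $C\delta$. This proves the first half of Eq.~\eqref{regular}. The second half is symmetric.
\end{proof}

\section{Results}

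Define two averages of the Poisson response,
\begin{equation}
g_\kappa(x)=\int_1^\infty\psi_{\kappa v}(x)\frac{dv}{v^2},\qquad
\tilde g_\kappa(x)=2\int_1^\infty\psi_{\kappa v}(x)\frac{dv}{v^3}.
\end{equation}
Let $x_*$ be the largest solution of the first equation below, and define $m$ by the second:
\begin{equation}
x_*=\theta\,g_\kappa(x_*),\qquad m(q,\kappa)=\theta\,\tilde g_\kappa(x_*).
\label{state}
\end{equation}

\begin{theorem}
\label{thm}
For every $q_0\in(0,1/2)$, the stationary order parameter on the quenched Barab\'asi-Albert network satisfies
\begin{equation}
\lim_{z\to\infty}\ \sup_{\substack{0<V\le1\\ q_0\le q<1/2}}\ \limsup_{N\to\infty}\
\frac{\big\langle\,|\mathscr o-m(q,Vz)|\,\big\rangle}{1-2q}=0 .
\end{equation}
\end{theorem}

The denominator matters. Equation~\eqref{ofromu} gives $\mathscr O_N\le1-2q+o_N(1)$, and at fixed $V$ the transition occurs where $1-2q$ has order $z^{-1/2}$. The theorem resolves the order parameter on this scale. We describe its consequences and then prove it.

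\emph{Phase diagram.} Since $g_\kappa$ is strictly concave on $[0,1]$, we have $m>0$ exactly when $\theta g_\kappa'(0)>1$. A sum of Poisson$(\ell)$ many fair signs equals $j$ with probability $e^{-\ell}I_j(\ell)$, where $I_j$ is a modified Bessel function. The identity $2jI_j=\ell(I_{j-1}-I_{j+1})$ shows that its mean modulus is $\ell e^{-\ell}[I_0(\ell)+I_1(\ell)]$. Thus $m>0$ exactly when $q<q_c(Vz)$, where
\begin{equation}
\frac1{1-2q_c(\kappa)}=g_\kappa'(0)=\kappa\int_\kappa^\infty\frac{I_0(\ell)+I_1(\ell)}{\ell\,(e^\ell-1)}\,d\ell .
\label{qc}
\end{equation}
The conditioned Poisson law increases stochastically with $\ell$, so $q_c$ increases with $\kappa$. This accounts for both trends observed in Ref.~\cite{source}. Under strong filtering $q_c$ vanishes linearly in $\kappa$. Indeed, $g_\kappa'(0)-1=\kappa\int_\kappa^\infty[\psi_\ell'(0)-1]\ell^{-2}d\ell$, and the integrand is positive and tends to $1/12$ at zero.

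\emph{Fixed visibility.} As $\kappa\to\infty$, Eq.~\eqref{qc} becomes
\begin{equation}
q_c=\frac12-\big[1+o(1)\big]\sqrt{\frac{\pi}{32\,Vz}} .
\label{qclarge}
\end{equation}
With $a=\theta\sqrt{Vz/2}$ held fixed, the central limit theorem turns Eq.~\eqref{state} into
\begin{equation}
\frac{\mathscr O_N}{1-2q}\to2\int_1^\infty\erf(\xi\sqrt v)\frac{dv}{v^3},\qquad
\xi=a\int_1^\infty\erf(\xi\sqrt v)\frac{dv}{v^2},
\label{scaling}
\end{equation}
where $\xi$ is the largest root. It is positive exactly when $a>\sqrt\pi/4$. For any such $a$, we conclude that $\liminf_N\mathscr O_N>0$ at every sufficiently large fixed $z$. At $V=1$, Eqs.~\eqref{qclarge} and \eqref{scaling} are the predictions of Refs.~\cite{chen,krawiecki,alencar}. For $z=10$ and $V=0.8$, the leading term of Eq.~\eqref{qclarge} is $1/2-\sqrt\pi/16\approx0.389$, while Ref.~\cite{source} measured $0.3863(1)$.

\emph{Onset of consensus.} By Eq.~\eqref{Mn}, $g_\kappa'(x)=\sum_nP_nc_n(1-x^2)^{\lfloor(n-1)/2\rfloor}$, where $P_n=(\kappa/n!)\int_\kappa^\infty\ell^{n-2}(e^\ell-1)^{-1}d\ell\sim\kappa/n^2$. As $x\downarrow0$,
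\begin{equation}
g_\kappa'(0)-g_\kappa'(x)\sim\kappa\sqrt{\frac2\pi}\int_0^\infty\frac{1-e^{-nx^2/2}}{n^{3/2}}\,dn=2\kappa x .
\end{equation}
Equation~\eqref{state} then gives $m\sim(2/\kappa)\,g_\kappa'(0)\tilde g_\kappa'(0)\,(q_c-q)$ as $q\uparrow q_c$. The limiting transition is therefore continuous, with $\beta=1$ for every $\kappa$. Its slope tends to $32/(3\pi)$ as $\kappa\to\infty$. Wherever $m/\theta$ stays bounded away from zero, the theorem and Eq.~\eqref{ofromu} also give $U_N\to2/3$.

\begin{proof}[Proof of Theorem~\ref{thm}]
Limits are taken with $N\to\infty$ first and $z\to\infty$ second. Steps 1 and 2 identify the limit and bound the order from above. The main difficulty is to exclude a disordered stationary state below $q_c$. Following the approach of Freidlin and Wentzell \cite{fw}, Steps 3 to 6 show that entering consensus is much more likely than leaving it.

\medskip\noindent\emph{Step 1: reduction to sequences.}
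It suffices to treat sequences of parameters with $z\to\infty$ along which $\kappa$, $\theta$ and $a=\theta\sqrt{\kappa/2}$ have limits $\kappa_\infty$, $\theta_\infty$ and $a_\infty$ in $[0,\infty]$. Put
\begin{equation}
G_z(s)=\sum_kW_kf_k(s),\qquad H_z(s)=\sum_kp_kf_k(s).
\end{equation}
Under $W_k$ and $p_k$, the ratio $k/z$ has limiting densities $v^{-2}$ and $2v^{-3}$ on $v\ge1$. Hence, for $s>0$, the quantities $G_z(s)$ and $g_\kappa(\theta s)$ have a common limit $G(s)$:
\begin{itemize}
\item If $\kappa_\infty<\infty$, the Poisson limit gives $G(s)=g_{\kappa_\infty}(\theta_\infty s)$, with $g_0(x)=\min(x,1)$.
\item If $\kappa_\infty=\infty$, the central limit theorem gives $G(s)=\int_1^\infty\erf(a_\infty s\sqrt v)\,v^{-2}dv$, read as $1$ when $a_\infty=\infty$.
\end{itemize}
Likewise, $H_z(s)$ and $\tilde g_\kappa(\theta s)$ have a common limit $H(s)\le2G(s)$. Both limits are continuous and nondecreasing on $s>0$.

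Recall that $\theta_\infty\le1-2q_0<1$. In each case there is thus an $s_*\in[0,1]$ such that $G(s)>s$ for $0<s<s_*$ and $G(s)<s$ for $s>s_*$. It follows that $x_*/\theta\to s_*$ and $m/\theta\to H(s_*)$, where $H(0)=0$. By Eq.~\eqref{ofromu}, we must prove that
\begin{equation}
\Big|\sum_kp_k\bar u_k\Big|\to H(s_*)\quad\text{in probability.}
\label{goal}
\end{equation}

\medskip\noindent\emph{Step 2: upper bound.}
Let $s_0\le1$ be the least nonnegative number such that $\PP(S>s)\to0$ for every $s>s_0$. For such $s$, Lemma~\ref{lem:reg} with $\eta=\delta$ gives $\E\sum_kW_k[\bar b_k-f_k(s)]_+\to0$. By Eq.~\eqref{u}, Jensen's inequality and stationarity,
\begin{equation}
\E\sum_kW_k[\bar u_k-f_k(s)]_+\to0 .
\label{upper}
\end{equation}
Thus $s_0\le G(s)$ for all $s>s_0$, which forces $s_0\le s_*$. We now use $p_k\le2W_k$ and the symmetry $\sigma\to-\sigma$, and let $s\downarrow s_*$ in Eq.~\eqref{upper}. This gives the upper bound in Eq.~\eqref{goal}. If $s_*=0$, then $H(s)\le2s$ and the proof is complete.

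Assume from now on that $s_*>0$. Then $\kappa_\infty>0$ and $a_\infty>0$. So all rates satisfy $r_k\ge r$ for some constant $r>0$, and $\theta\ge cz^{-1/2}$. Fix $s_1\in(0,s_*)$. Choose $\eta\in(0,s_1/3)$ and $T$ such that
\begin{equation}
G(s_1-3\eta)\ge s_1+4\eta,\qquad 2e^{-rT}\le\eta .
\label{choice}
\end{equation}
Constants may now depend on the sequence and on these choices, but not on $z$ or $N$. Let $\mathcal C_t^\pm$ be the event that $\pm S\ge s_1$ throughout $[t-T,t]$, and let $\mathcal C_t=\mathcal C_t^+\cup\mathcal C_t^-$.

\medskip\noindent\emph{Step 3: consensus persists.}
Suppose that $\mathcal C_t^+$ holds and that the times in $[t-T,t]$ that are not $\eta$-regular have measure at most $\eta/2$. Split Eq.~\eqref{u} into times before $t-T$, irregular times and regular times. Since $r_ke^{-r_k(t-t')}\le e^{-r(t-t')}$, for large $z$ we get
\begin{equation}
\sum_kW_k\big[f_k(s_1-3\eta)-\bar u_k(t)\big]_+\le2e^{-rT}+\eta+\frac{C_0\delta}{r}\le3\eta .
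\label{lower}
\end{equation}
By Eq.~\eqref{choice}, this implies the strict inequality $S(t)>s_1$.

By continuity, on $\mathcal C_0^+$ the function $S$ cannot fall below $s_1$ before a time $T'$ unless the irregular times in $[-T,T']$ have measure above $\eta/2$. The same holds for the other sign. Lemma~\ref{lem:reg} and Markov's inequality give
\begin{equation}
\PP(\mathcal C_0\setminus\mathcal C_{T'})\le\frac{2(T+T')}{\eta}\exp\left(-\frac{c\,\theta^2N}{\ln z}\right).
\label{exit}
\end{equation}

\medskip\noindent\emph{Step 4: the past does not oppose the sign of $S$.}
Set $\tau=(\ln z)^{-2}$. We claim that, with probability tending to one,
\begin{equation}
\inf_{t\ge0}\ \varsigma\sum_kW_ke^{-r_kt}\,\bar u_k(0)\ge-o(\tau).
\label{sign}
\end{equation}
If $\kappa>\ln z$, then $1-r_k\le1/z$ and $|e^{-r_kt}-e^{-t}|\le C/z$. The claim follows from $\varsigma S(0)\ge0$.

If $\kappa\le\ln z$, the degree classes relax at different rates, and we use an energy function of Hopfield's type \cite{hopfield}. Let $y_k(t)$ be given by Eq.~\eqref{u} with $f_k(S(t'))$ in place of $b_i$, and put $Y=\sum_kW_ky_k$. By Eq.~\eqref{lip}, $\sum_kW_kf_k'(0)\le C\sqrt{\ln z}$. Lemma~\ref{lem:reg} for $\delta$-regular times then yields
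\begin{equation}
\E|S-Y|\le\E\sum_kW_k|\bar u_k-y_k|\le C\delta\sqrt{\ln z}.
\label{SY}
\end{equation}
Each $f_k$ is strictly increasing on $[-1,1]$, so we may define
\begin{equation}
\Phi=\frac{Y^2}2-\sum_kW_k\int_0^{y_k}f_k^{-1}(y)\,dy,\qquad
\dot\Phi=\sum_kW_k\,\dot y_k\big[Y-f_k^{-1}(y_k)\big].
\end{equation}
The process $\Phi$ is stationary, and both $\Phi$ and $\dot\Phi$ are bounded, so $\E\dot\Phi=0$. Moreover, $\dot y_k=r_k[f_k(S)-y_k]$ has modulus at most $2$, and $f_k$ has Lipschitz constant $f_k'(0)$. Therefore
\begin{equation}
r\,\E\sum_kW_k\frac{[f_k(S)-y_k]^2}{f_k'(0)}\le\E\sum_kW_k\,\dot y_k\big[S-f_k^{-1}(y_k)\big]\le2\,\E|S-Y| .
\end{equation}
The Cauchy-Schwarz inequality and Eq.~\eqref{SY} give $\E\sum_kW_k|\bar u_k-f_k(S)|\le C\sqrt{\delta\ln z}=o(\tau)$. Since $\varsigma f_k(S(0))\ge0$ for every $k$, Eq.~\eqref{sign} follows.

\medskip\noindent\emph{Step 5: a short boost creates consensus.}
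Let $\tilde\PP$ be the law of the process boosted for the time $\tau$. By symmetry, consider $\varsigma=1$. For $t\ge\tau$,
\begin{equation}
\bar u_k(t)=e^{-r_kt}\bar u_k(0)+(1-e^{-r_k\tau})e^{-r_k(t-\tau)}+\int_\tau^tr_ke^{-r_k(t-t')}\,\bar b_k\,dt'.
\label{boost}
\end{equation}
We compare $S$ with the growing profile
\begin{equation}
\zeta(t)=\min\left\{1,\ \frac{r\tau}2\,e^{\eta r[t-\tau]_+}\right\}.
\end{equation}
Choose $T'$, independent of $N$, such that $\zeta(T'-T)=1$. With probability tending to one, Eq.~\eqref{sign} holds and the times in $[\tau,T']$ that are not $\delta$-regular have measure at most $\delta$. We work on this event.

Let $\tau\le t\le T'$, and suppose that $S\ge\zeta s_1+3\delta$ on $[\tau,t)$. Concavity gives $f_k(S-3\delta)\ge\zeta f_k(s_1)$ on that interval. Also $1-e^{-r_k\tau}\ge\zeta(\tau)f_k(s_1)$, and $\zeta(t')\ge\zeta(t)e^{-\eta r(t-t')}$ for all $t'\le t$. Up to errors whose $W_k$-weighted sum is at most $C\delta$, the last two terms of Eq.~\eqref{boost} are thus at least
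\begin{equation}
f_k(s_1)\int_{-\infty}^tr_ke^{-r_k(t-t')}\zeta(t')\,dt'\ge\frac{f_k(s_1)\,\zeta(t)}{1+\eta}.
\end{equation}
For large $z$, Eq.~\eqref{choice} gives $G_z(s_1)\ge(1+3\eta)s_1\ge(1+\eta)^2s_1$. Summing over $k$ and using Eq.~\eqref{sign}, we find
\begin{equation}
S(t)\ge(1+\eta)\zeta(t)s_1-o(\tau)>\zeta(t)s_1+3\delta ,
\label{growth}
\end{equation}
because $\zeta\ge r\tau/2$ and $\delta=o(\tau)$.

The hypothesis is empty at $t=\tau$, so by continuity Eq.~\eqref{growth} holds on all of $[\tau,T']$. In particular, $S\ge(1+\eta)s_1-o(\tau)$ on $[T'-T,T']$. The event $\mathcal C_{T'}$ is defined through the unmodified Eq.~\eqref{u}, which changes $S$ by at most $2\tau$. Hence $\tilde\PP(\mathcal C_{T'})\to1$.

\medskip\noindent\emph{Step 6: the cost of the boost.}
Let $\Lambda=d\tilde\PP/d\PP$, on histories that record all effective updates. At a boosted update, the two probabilities $p$ and $\tilde p$ of choosing $+1$ lie in $[q,1-q]$. The corresponding factor of $\Lambda$ has conditional second moment $1+(p-\tilde p)^2/[p(1-p)]\le1+2\theta^2/q_0$. The number of boosted updates is Poisson with mean at most $\tau N$, so $\E\Lambda^2\le\exp(2\theta^2\tau N/q_0)$.

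Stationarity gives $\PP(\mathcal C_{T'}\setminus\mathcal C_0)=\PP(\mathcal C_0\setminus\mathcal C_{T'})$. By the Cauchy-Schwarz inequality and Eq.~\eqref{exit},
\begin{equation}
\tilde\PP(\mathcal C_{T'}\setminus\mathcal C_0)^2\le\frac{2(T+T')}\eta\exp\left[\theta^2N\left(\frac2{q_0\ln^2z}-\frac c{\ln z}\right)\right].
\end{equation}
For large $z$, this vanishes as $N\to\infty$. The two laws agree until time $0$, so Step 5 gives $\PP(\mathcal C_0)=\tilde\PP(\mathcal C_0)\to1$.

Equation~\eqref{lower}, or its mirror image, therefore holds at $t=0$ with probability tending to one. Since $p_k\le2W_k$, it gives $|\sum_kp_k\bar u_k|\ge H_z(s_1-3\eta)-6\eta$. Letting $\eta\downarrow0$ and then $s_1\uparrow s_*$ proves Eq.~\eqref{goal}.
\end{proof}

\section{Conclusion and final remarks}

We have determined the stationary order parameter of the majority-vote model with limited visibility on quenched Barab\'asi-Albert networks of high connectivity. In this limit, the phase boundaries for different $z$ collapse onto the single curve of Eq.~\eqref{qc}. Halving the visibility then has the same effect on consensus as halving the number of contacts. Consensus is also long-lived once formed: Step 3 shows that the time-averaged opinion $S$ keeps its sign for a time at least $\exp[c(1-2q)^2N/\ln z]$.

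The result is asymptotic in $z$. The error estimates decay slowly and give no useful bound for the values $z\le20$ simulated in Ref.~\cite{source}, so the close agreement at $z=10$ is not a consequence of the theorem. Above $q_c$, we prove that the opinionization is $o(1-2q)$ as $z\to\infty$, but not that it vanishes exactly at fixed $z$. The exponent $\beta=1$ belongs to the limiting curve, and the theorem does not determine the finite-size exponents at fixed $z$. These questions appear to require finer control of the feedback between a hub and its own neighbors.

\end{document}
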